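\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Aw}{\mathrm{A}_\sim(\Gamma,X,\mu)}
\newcommand{\IRS}{\mathrm{IRS}(\Gamma)}
\newcommand{\Sub}{\mathrm{Sub}(\Gamma)}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\stab}{stab}

\begin{document}

\title{Weak equivalence for amenable groups by averaging over a F{\o}lner set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burton proved that for a countable amenable group $\Gamma$, the space $\Aw$ of measure-preserving actions modulo weak equivalence is affinely homeomorphic to the simplex of invariant random subgroups. We give a short proof directly from the F{\o}lner condition. One random map between two actions yields an explicit bound for the distance between them in terms of the distributions of their stabilizers, and this bound gives both the injectivity of the type map and the continuity of its inverse. The proof does not use hyperfiniteness, joinings, stable weak equivalence or the compactness theorem of Ab\'ert and Elek, and it treats finite and infinite orbits together. We also give a short proof of Burton's Krein--Milman theorem for general $\Gamma$.
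\end{abstract}

\section{Introduction.}

Throughout, $\Gamma$ is a countable group and $(X,\mu)$ is a standard nonatomic probability space. An action means a measure-preserving Borel action of $\Gamma$ on $(X,\mu)$, and $\gamma^a$ is the transformation by which $\gamma$ acts under $a$. Partitions are Borel and may have empty pieces.

\begin{definition} \cite{K} An action $a$ is \textbf{weakly contained} in an action $b$, written $a \prec b$, if for each partition $A_1,\ldots,A_k$ of $X$, each finite $S \subseteq \Gamma$ and each $\epsilon>0$, some partition $B_1,\ldots,B_k$ of $X$ satisfies
\[ |\mu(\gamma^a A_i \cap A_j) - \mu(\gamma^b B_i \cap B_j)| < \epsilon \qquad (\gamma \in S,\ i,j \leq k). \]
The actions are \textbf{weakly equivalent}, written $a \sim b$, if each is weakly contained in the other. \end{definition}

The set $\Aw$ of weak equivalence classes has a topology, introduced by Ab\'ert and Elek \cite{AE}, and an operation of convex combination given by weighted disjoint unions. We recall both in Section 2. Let $\Sub \subseteq \{0,1\}^\Gamma$ be the compact space of subgroups of $\Gamma$.

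\begin{definition} \cite{AGV} The space $\IRS$ of \textbf{invariant random subgroups} consists of the Borel probability measures on $\Sub$ which are invariant under conjugation. It is convex, and compact and metrizable in the weak$^*$ topology. The \textbf{type} of an action $a$ is the distribution $\type(a) \in \IRS$ of the stabilizer $\stab_a(x)$ of a $\mu$-random point $x$. \end{definition}

Our purpose is to give a simple proof of the following result, which is Theorem 1.1 of \cite{Bur}.

\begin{theorem}[Burton] \label{main} Let $\Gamma$ be amenable. Then $[a] \mapsto \type(a)$ is a homeomorphism from $\Aw$ onto $\IRS$ which preserves convex combinations. Consequently $\Aw$ is isomorphic, as a topological convex space, to a compact convex subset of a Banach space. \end{theorem}

The difficulty is to show that actions whose types are equal, or close, are themselves equivalent, or close. Burton starts from Theorem 1.8 of Tucker-Drob \cite{TD}, which shows that the type determines the stable weak equivalence class, and determines the weak equivalence class when the orbits are infinite. He adds a separate argument for finite orbits. A second route is Elek's theorem \cite[Theorem 9]{El} that hyperfinite actions of the same type are approximately conjugate. Giraud \cite{Gir} gave a shorter proof of this theorem, by matching finite pieces of orbits when one action is a factor of the other and then reducing to that case. Both routes need the theorem of Ornstein and Weiss \cite{OW} that actions of amenable groups are hyperfinite (see \cite{Mar} for a short proof). They yield a continuous bijection, and continuity of the inverse then comes from the compactness theorem of \cite{AE}.

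We replace all of this with the following construction. After conjugating, we may suppose that $a$ and $b$ have locally the same stabilizers at most points. For a F{\o}lner set $F$ and a map $\rho: X \to F$, put
\[ T(x) = \rho(x)^a \, (\rho(x)^{-1})^b \, x. \]
We choose $\rho$ at random, so that each $\rho(x)$ is uniform on $F$ and the point $(\rho(x)^{-1})^b x$ rarely changes when $x$ moves to a neighbor. The first property makes $T$ measure-preserving on average, and the second makes it almost equivariant. Pulling partitions back by $T$ then shows that $a$ and $b$ are close. The map $T$ need not be invertible, so we do not recover Elek's stronger conclusion of approximate conjugacy.

The method of choosing $\rho$ is known. It is Broder's min-wise hashing \cite{Bro}, a form of the correlated sampling of Kleinberg and Tardos \cite{KT}. Its relevance to amenability was observed by Hutchcroft and Lopez; see \cite[Section 7.2]{HRT}. Elek and Tim\'ar \cite[Lemma 2.2]{ET} use the same combination of a Borel coloring, multiplicities and a random order to build partitions with finite classes. The use of a variance bound over small pieces of $X$ follows Ab\'ert and Weiss \cite{AW}. Our contribution is to use the random choice to define $T$ directly, and the resulting estimate, Proposition \ref{est}.

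In Section 3 we show that the type map is continuous, affine and surjective for every $\Gamma$. These facts are known, and we include short proofs so that the argument is self-contained. In Section 4 we construct $T$ and prove Theorem \ref{main}. In Section 5, which is independent of Sections 3 and 4, we give a short proof of Theorem 1.2 of \cite{Bur}. Here, as in \cite{Bur}, we do use the compactness theorem of \cite{AE}.

\begin{theorem}[Burton] \label{km} For every $\Gamma$, each point of $\Aw$ is a limit of finite convex combinations of extreme points. \end{theorem}

\section{The metric and the convex structure on $\Aw$.}

List $\Gamma$ as $\gamma_1,\gamma_2,\ldots$, with repetitions if $\Gamma$ is finite. For an action $a$ and a partition $\mathcal{A} = (A_1,\ldots,A_k)$ let
\[ M^{\mathcal{A}}_{n,k}(a) = \big( \mu(\gamma_p^a A_i \cap A_j) \big)_{p \leq n,\ i,j \leq k} \in [0,1]^{n \times k \times k}, \]
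and let $C_{n,k}(a)$ be the closure of the set of these points as $\mathcal{A}$ varies. By definition, $a \sim b$ exactly when $C_{n,k}(a) = C_{n,k}(b)$ for all $n,k$. The topology of $\Aw$ is given by the metric
\[ d(a,b) = \sum_{n,k \geq 1} 2^{-n-k} \, d_H\big(C_{n,k}(a),C_{n,k}(b)\big), \]
where $d_H$ is the Hausdorff distance for the supremum norm. Thus $d(a_m,a) \to 0$ if and only if $C_{n,k}(a_m) \to C_{n,k}(a)$ for each $n$ and $k$.

For $t \in [0,1]$, the action $ta + (1-t)b$ is the disjoint union of $a$ and $b$ with weights $t$ and $1-t$, transferred to $(X,\mu)$ by any isomorphism. A partition of a disjoint union is a pair of partitions, so
\begin{equation} \label{mink} C_{n,k}\big(ta + (1-t)b\big) = t\, C_{n,k}(a) + (1-t)\, C_{n,k}(b). \end{equation}
In particular the operation is well defined on $\Aw$.

\section{The type map for general $\Gamma$.}

We will use the following case of the coloring theorem of Kechris, Solecki and Todorcevic \cite{KST} twice.

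\begin{lemma} \label{color} Let $a$ be an action and let $E \subseteq \Gamma$ be finite. There is a Borel map $\chi: X \to \{1,\ldots,2|E|+1\}$ such that $\chi(\gamma^a x) \neq \chi(x)$ whenever $\gamma \in E$ and $\gamma^a x \neq x$. \end{lemma}

\begin{proof} Call the points $\gamma^a x \neq x$ with $\gamma \in E \cup E^{-1}$ the neighbors of $x$. Take $X = [0,1]$ and enumerate the rational intervals. Let $X_j$ be the set of $x$ such that the $j$th interval is the first to contain $x$ but none of its neighbors. These sets form a Borel partition of $X$, and no $X_j$ contains two neighbors. Color $X_1,X_2,\ldots$ in turn, giving each point the least color not already used on one of its neighbors. \end{proof}

For finite $E \subseteq \Gamma$ let $U_E$ be the clopen set $\{H \in \Sub: H \cap E = \emptyset\}$. Since $U_E \cap U_{E'} = U_{E \cup E'}$, the indicators of these sets span an algebra. It contains the constants and separates points, so it is dense in $C(\Sub)$. Therefore, if $E_1,E_2,\ldots$ lists the finite subsets of $\Gamma$, the continuous affine map
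\begin{equation} \label{embed} \IRS \to \ell^1, \qquad \theta \mapsto \big(2^{-j}\theta(U_{E_j})\big)_{j \geq 1} \end{equation}
is injective. As $\IRS$ is compact, it is a homeomorphism onto a compact convex set.

In the next lemma, invariance of the type is due to Ab\'ert and Elek \cite{AE} and continuity to Tucker-Drob \cite{TD}.

\begin{lemma} \label{cont} The map $\type: \Aw \to \IRS$ is well defined and continuous, and it preserves convex combinations. \end{lemma}

\begin{proof} Fix a finite $E \subseteq \Gamma$ and put $k = 2|E|+2$. We claim that
\begin{equation} \label{max} \type(a)(U_E) = \max_{(A_1,\ldots,A_k)} \ \sum_{i<k} \Big( \mu(A_i) - \sum_{\gamma \in E} \mu(\gamma^a A_i \cap A_i) \Big), \end{equation}
where the maximum is over partitions of $X$. The left side is the measure of the set $Y$ of points moved by every element of $E$. A point of $A_i \setminus Y$ is fixed by some $\gamma \in E$, and so lies in $\gamma^a A_i \cap A_i$. Hence the $i$th summand is at most $\mu(A_i \cap Y)$, and the sum is at most $\mu(Y)$. Equality holds for $A_k = X \setminus Y$ and $A_i = Y \cap \chi^{-1}(i)$, $i<k$, with $\chi$ as in Lemma \ref{color}.

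If $\gamma_1,\ldots,\gamma_n$ include the identity and all of $E$, then (\ref{max}) is the maximum over $C_{n,k}(a)$ of a linear functional which does not depend on $a$. So $\type(a)(U_E)$ is a Lipschitz function for $d$. By (\ref{embed}), the type map is well defined and continuous. Finally, forming a disjoint union changes no stabilizer, so $\type(ta + (1-t)b) = t \type(a) + (1-t)\type(b)$. \end{proof}

The following construction is due to Ab\'ert, Glasner and Vir\'ag \cite{AGV}.

\begin{lemma} \label{onto} Every $\theta \in \IRS$ is the type of an action. \end{lemma}

\begin{proof} Let $\Gamma$ act on $[0,1]^\Gamma$ by $(\gamma \xi)(g) = \xi(g\gamma)$. For $H \in \Sub$ let $\lambda_H$ be the law of a random $\xi$ which is constant on each coset $gH$ and has independent uniform values on distinct cosets. The marginal of $\lambda_H$ on a finite set $D$ of coordinates depends only on $H \cap D^{-1}D$, so we can form $\lambda = \int \lambda_H \, d\theta(H)$. This measure is invariant because $\gamma_* \lambda_H = \lambda_{\gamma H \gamma^{-1}}$, and nonatomic because $\xi(e)$ is uniform. For $\lambda_H$-almost every $\xi$ the stabilizer of $\xi$ is $H$. So the action on $([0,1]^\Gamma,\lambda) \cong (X,\mu)$ has type $\theta$. \end{proof}

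\section{The space $\Aw$ for amenable $\Gamma$.}

Amenability will enter only in the final proof of this section. We first construct the random map $\rho$. All randomness comes from a finite probability space, with probability $\mathbb{P}$ and expectation $\mathbb{E}$.

\begin{lemma} \label{select} Let $b$ be an action, let $S,F \subseteq \Gamma$ be finite and nonempty, and let $\eta > 0$. There is a random Borel map $\rho: X \to F$ such that, writing $z(x) = (\rho(x)^{-1})^b x$, the following hold for every $x \in X$.
\begin{description}
\item{(i)} $\rho(x)$ is uniformly distributed on $F$.
\item{(ii)} $\mathbb{P}\big(z(\gamma^b x) \neq z(x)\big) \leq |\gamma F \triangle F|/|F|$ for each $\gamma \in S$.
\item{(iii)} $\rho(x)$ and $\rho(y)$ are independent for all $y$ outside a set of measure at most $\eta$.
\end{description} \end{lemma}

\begin{proof} We omit the superscript $b$. Apply Lemma \ref{color} with $E = F^{-1}SF$, and subdivide the color classes so that each has measure at most $\eta/|F|^2$. Call the resulting coloring $\chi: X \to K$, where $K$ is finite.

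Fix an enumeration of $F$. Given $x$, assign to $f \in F$ the label $(c,r)$ if $f$ is the $r$th element of $F$ satisfying $\chi(f^{-1}x) = c$. Distinct elements of $F$ receive distinct labels, and the set of labels used is
\[ L(x) = \{(c,r): 1 \leq r \leq m(x,c)\}, \quad \mbox{where } m(x,c) = |\{f \in F: \chi(f^{-1}x) = c\}|. \]
Choose a uniformly random linear order of $K \times \{1,\ldots,|F|\}$, the same one for all $x$. Let $\rho(x)$ be the element of $F$ whose label at $x$ comes first. For each order this is a Borel function of $x$, and (i) holds by symmetry.

For (ii), note that $m(\gamma x,c) = |\{f \in \gamma^{-1}F: \chi(f^{-1}x) = c\}|$. Therefore
\[ |L(x) \triangle L(\gamma x)| = \sum_{c \in K} |m(x,c) - m(\gamma x,c)| \leq |F \triangle \gamma^{-1}F| = |\gamma F \triangle F|. \]
The first element of $L(x) \cup L(\gamma x)$ is uniformly distributed on this set, which has at least $|F|$ elements. So it lies in $L(x) \cap L(\gamma x)$ except with probability at most $|\gamma F \triangle F|/|F|$. When it does, the same label is selected at $x$ and at $\gamma x$, and so $z(x)$ and $z(\gamma x)$ have the same color. But
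\begin{equation} \label{w} z(\gamma x) = w\, z(x), \quad \mbox{where } w = \rho(\gamma x)^{-1} \gamma \rho(x) \in F^{-1}SF, \end{equation}
so by the choice of $\chi$ the two points are equal.

For (iii), a random order induces independent orders on disjoint sets, so $\rho(x)$ and $\rho(y)$ are independent unless $L(x)$ meets $L(y)$. In that case $\chi(f^{-1}y) = \chi(g^{-1}x)$ for some $f,g \in F$. For each of the $|F|^2$ pairs $(f,g)$, the set of such $y$ is a translate of a color class. \end{proof}

For a finite $W \subseteq \Gamma$ and $\theta,\theta' \in \IRS$, let
\[ \delta_W(\theta,\theta') = \frac{1}{2} \sum_{P \subseteq W} \big| \theta(\{H: H \cap W = P\}) - \theta'(\{H: H \cap W = P\}) \big|. \]
The sets appearing here are clopen, so $\theta_m \to \theta$ implies $\delta_W(\theta_m,\theta) \to 0$. We now prove the main estimate.

\begin{proposition} \label{est} Let $S = \{\gamma_1,\ldots,\gamma_n\}$, let $F \subseteq \Gamma$ be finite and nonempty, and put $W = F^{-1}SF$. For all actions $a,b$ and all $k$,
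\[ d_H\big(C_{n,k}(a),C_{n,k}(b)\big) \leq \sum_{\gamma \in S} \left( \frac{|\gamma F \triangle F|}{|F|} + \delta_W\big(\type(a),\type(b)\big) \right). \] \end{proposition}

\begin{proof} Write $\delta = \delta_W(\type(a),\type(b))$ and let $R$ be the right side of the inequality. For each $P \subseteq W$, choose subsets of $\{x: \stab_a(x) \cap W = P\}$ and $\{x: \stab_b(x) \cap W = P\}$ whose measures are equal and as large as possible. These measures add up to $1-\delta$. Conjugate $a$ by an automorphism of $(X,\mu)$ which matches the chosen subsets. This does not change $C_{n,k}(a)$, and it allows us to assume that
\[ Z = \{x: \stab_a(x) \cap W \neq \stab_b(x) \cap W\} \]
has measure at most $\delta$. Fix $\eta > 0$, take $\rho$ and $z$ from Lemma \ref{select}, and define
\[ T(x) = \rho(x)^a z(x) = \rho(x)^a \, (\rho(x)^{-1})^b \, x. \]

We first check that $T$ almost preserves the measure of any given Borel set $D$. Each map $f^a (f^{-1})^b$ preserves $\mu$, so (i) gives $\mathbb{E}[\mu(T^{-1}D)] = \mu(D)$. For fixed $x$, the random variable $1_D(Tx)$ is a function of $\rho(x)$. Hence by (iii),
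\[ \mathrm{Var}\big(\mu(T^{-1}D)\big) = \iint \mathrm{Cov}\big(1_D(Tx),1_D(Ty)\big) \, d\mu(y) \, d\mu(x) \leq \eta, \]
and therefore
\begin{equation} \label{meas} \mathbb{E}\big|\mu(T^{-1}D) - \mu(D)\big| \leq \sqrt{\eta}. \end{equation}

Next we check that $T$ is almost equivariant. For $\gamma \in S$ let $N_\gamma = \{x: T(\gamma^b x) \neq \gamma^a T(x)\}$. Suppose that $z(\gamma^b x) = z(x) \notin Z$. Then the element $w \in W$ in (\ref{w}) fixes $z(x)$ under $b$, hence also under $a$, and so
\[ T(\gamma^b x) = \rho(\gamma^b x)^a z(x) = \rho(\gamma^b x)^a w^a z(x) = \gamma^a \rho(x)^a z(x) = \gamma^a T(x). \]
By (i), the expected measure of $\{x: z(x) \in Z\}$ is $|F|^{-1}\sum_{f \in F} \mu(f^b Z) \leq \delta$. Together with (ii), this gives
\begin{equation} \label{equiv} \mathbb{E}[\mu(N_\gamma)] \leq \frac{|\gamma F \triangle F|}{|F|} + \delta. \end{equation}

Now let $\mathcal{A} = (A_1,\ldots,A_k)$ be a partition and let $\mathcal{B}$ be the partition with pieces $B_i = T^{-1}A_i$. For $\gamma \in S$, the set $D_{\gamma,i,j} = \{x \in A_i: \gamma^a x \in A_j\}$ has measure $\mu(\gamma^a A_i \cap A_j)$. Likewise $\{x \in B_i: \gamma^b x \in B_j\}$ has measure $\mu(\gamma^b B_i \cap B_j)$, and outside $N_\gamma$ it coincides with $T^{-1}D_{\gamma,i,j}$. Thus
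\[ \big\| M^{\mathcal{B}}_{n,k}(b) - M^{\mathcal{A}}_{n,k}(a) \big\|_\infty \leq \sum_{\gamma \in S} \mu(N_\gamma) + \sum_{\gamma,i,j} \big| \mu(T^{-1}D_{\gamma,i,j}) - \mu(D_{\gamma,i,j}) \big|. \]
By (\ref{meas}) and (\ref{equiv}) the right side has expectation at most $R + nk^2\sqrt{\eta}$, so it is at most this large for some outcome. Since $\eta$ was arbitrary, every point of $C_{n,k}(a)$ is within $R$ of $C_{n,k}(b)$. As $R$ is symmetric in $a$ and $b$, the proposition follows. \end{proof}

\begin{proof} \textbf{(of Theorem \ref{main})} By Lemmas \ref{cont} and \ref{onto}, the type map is a continuous surjection which preserves convex combinations. Suppose that $\type(a_m) \to \type(a)$. For every $n$, $k$ and $F$, Proposition \ref{est} gives
\[ \limsup_{m \to \infty} d_H\big(C_{n,k}(a_m),C_{n,k}(a)\big) \leq \sum_{p=1}^n \frac{|\gamma_p F \triangle F|}{|F|}. \]
Since $\Gamma$ is amenable, the right side can be made arbitrarily small by the choice of $F$. Hence $d(a_m,a) \to 0$. Applied to constant sequences this shows that the type map is injective, and applied to arbitrary sequences it shows that the inverse is continuous. Composing with (\ref{embed}) identifies $\Aw$ with a compact convex subset of $\ell^1$. \end{proof}

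As observed in \cite{Bur}, amenability is necessary. If $\Gamma$ is nonamenable, its Bernoulli shift $s$ is strongly ergodic \cite{JS}: if $\mu(\gamma^s A_m \triangle A_m) \to 0$ for all $\gamma$, then $\mu(A_m)(1-\mu(A_m)) \to 0$. The action $\frac{1}{2}s + \frac{1}{2}s$ has an invariant set of measure $\frac{1}{2}$, so it is not weakly contained in $s$. Thus $\frac{1}{2}[s] + \frac{1}{2}[s] \neq [s]$, which cannot happen in a convex subset of a vector space.

\section{Extreme points of $\Aw$ for general $\Gamma$.}

In this section we use the theorem of Ab\'ert and Elek \cite{AE} that $\Aw$ is compact for every countable $\Gamma$, and we write $a$ for $[a]$.

\begin{definition} \cite{Bur} A nonempty closed set $K \subseteq \Aw$ is a \textbf{face} if $ta + (1-t)b \in K$ with $0<t<1$ forces $a,b \in K$. A point $a$ is \textbf{extreme} if $\{a\}$ is a face. A real function $g$ on $\Aw$ is \textbf{convex} if $g(ta+(1-t)b) \leq tg(a) + (1-t)g(b)$ for all $a$, $b$ and $t \in [0,1]$. \end{definition}

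The next lemma is a form of Bauer's maximum principle, with the standard proof by successive maximization.

\begin{lemma} \label{bauer} Every continuous convex function $g$ on $\Aw$ attains its maximum at an extreme point. \end{lemma}

\begin{proof} Let $g_0 = g$, and let $g_1,g_2,\ldots$ list the functions $a \mapsto \mathrm{dist}(q,C_{n,k}(a))$, where $n,k \geq 1$ and $q$ is a rational point of $[0,1]^{n \times k \times k}$. These functions are continuous and separate points, and they are convex by (\ref{mink}). Let $K_0 = \Aw$ and let $K_{j+1}$ be the set where $g_j$ attains its maximum on $K_j$. By compactness and the convexity of $g_j$, if $K_j$ is a face then so is $K_{j+1}$. So $\bigcap_j K_j$ is nonempty and is a face. Every $g_j$ is constant on it, so it is a single point. This point is extreme and lies in $K_1$. \end{proof}

\begin{proof} \textbf{(of Theorem \ref{km})} Let $B$ be the set of finite convex combinations of extreme points. It is closed under convex combinations, and it is nonempty by Lemma \ref{bauer} applied to $g=0$. From (\ref{mink}) we get
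\[ d\big(ta + (1-t)b,\ ta' + (1-t)b'\big) \leq t\, d(a,a') + (1-t)\, d(b,b'), \]
so the continuous function $d(\cdot,B)$ is convex, as was also shown in \cite{Bur}. By Lemma \ref{bauer} it attains its maximum at an extreme point, where it vanishes. Hence $B$ is dense. \end{proof}

\end{document}
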